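\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\title{\boldmath Constraining the photon coupling of light scalars with the Coulomb fields inside compact stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A scalar coupled to $F_{\mu\nu}F^{\mu\nu}$ is sourced by the microscopic electric fields in a compact star as well as by its large-scale magnetic field. We show that the thermal motion of the ions makes this source radiate as a monopole. The power per ion of a classical Coulomb plasma is exactly $g_{\phi\gamma\gamma}^2\omega_p^2T^2/4\pi$ at any interaction strength, where $\omega_p$ is the ion plasma frequency. We also obtain the quantum rate for a harmonic crystal. For an ultramassive white dwarf, the usual energy-loss criterion gives $g_{\phi\gamma\gamma}\lesssim(2.4\text{--}3.1)\times10^{-11}~\mathrm{GeV}^{-1}$ for $m_\phi\lesssim1$~keV. This is below the globular cluster limit and does not depend on the ultraviolet completion. If the loop-induced electron coupling is not cancelled, a recent red giant analysis lowers the limit to $2\times10^{-12}~\mathrm{GeV}^{-1}$. For ultralight scalars the static part of the source compresses the star, and the radius of Sirius~B gives $g_{\phi\gamma\gamma}\lesssim4\times10^{-17}~\mathrm{GeV}^{-1}$ for $m_\phi\lesssim10^{-14}$~eV. This improves the best spin-down bound over its whole mass range, by factors of about 30 to 260. Laboratory searches for new forces remain stronger below about an eV.}

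\begin{document}
\maketitle
\flushbottom

\section{Introduction}

White dwarfs (WDs) are among the best understood compact stars. They hold about a solar mass within a few thousand kilometres, are supported by degenerate electrons, and shine by losing the heat stored in their ions. Their radii and cooling rates can be both calculated and measured, which makes them useful probes of feebly interacting particles~\cite{Raffelt}.

Light scalars arise as dilatons and moduli, and are candidates for dark matter (DM)~\cite{Hui}. Their photon coupling $g_{\phi\gamma\gamma}$ can be constrained whether or not they are the DM. At long range the leading limits come from tests of the equivalence principle and fifth force searches~\cite{lab}. At short range the standard limit is $g_{\phi\gamma\gamma}\lesssim4.7\times10^{-11}~\mathrm{GeV}^{-1}$, carried over from the Primakoff emission of axions in globular cluster stars~\cite{Dolan}.

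Poddar and Dighe~\cite{PD} proposed using the electromagnetic (EM) field around a pulsar or magnetar as the scalar source (see also~\cite{PL}). From spin-down they found $g_{\phi\gamma\gamma}\lesssim(1.4\text{--}1.7)\times10^{-10}~\mathrm{GeV}^{-1}$ for two directly timed stars. A magnetar model of GRB~080905A gave their strongest bound, $9.5\times10^{-15}~\mathrm{GeV}^{-1}$ for $m_\phi\lesssim8.4\times10^{-13}$~eV.

Most of the EM energy of a star, however, lies in the Coulomb fields within and between its nuclei. We study three consequences of coupling the scalar to such microscopic fields:
\begin{itemize}
\item The average field energy gives the star a large scalar charge. The resulting attraction reduces the radius of a WD.
\item The Coulomb energy of the ions fluctuates at keV frequencies and radiates scalars. This cooling channel, which has no counterpart for axions, is our main new result.
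\item The self-field of the electron induces a Yukawa coupling, which cools the degenerate cores of red giants.
\end{itemize}

Several ingredients are known. The scalar charge of nuclei was studied in~\cite{Bekenstein,DD}. The WD mass-radius relation has been used to test modified gravity~\cite{MR} and, with Sirius~B, quadratically coupled scalars~\cite{Bartnick}. Stellar emission through Yukawa couplings has been calculated for plasmon conversion~\cite{HL,Debru} and for bremsstrahlung~\cite{Bottaro,YY,Fiorillo}. The closest work to ours is~\cite{Bottaro}, where the scalar is radiated by an electron or a nucleus in a WD and the electrons supply the energy. In our process the scalar attaches to the field between the ions, and the ions supply the energy. To our knowledge its rate has not been obtained before. Loop relations between the photon and electron couplings were used in~\cite{FS}, in the opposite direction to ours.

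Section~\ref{sec:static} treats the static field and Section~\ref{sec:rad} the radiation. The constraints follow in Section~\ref{sec:obs}, and Section~\ref{sec:end} discusses their scope. Longer derivations are in the appendices. We set $\hbar=c=k_B=1$, use $\alpha=e^2/4\pi$, and abbreviate $g\equiv g_{\phi\gamma\gamma}$. All limits refer to $|g|$.

\section{Scalar field sourced by the matter of a compact star}\label{sec:static}

We take the Lagrangian of~\cite{PD} and include the scalar mass and the charged matter,
\begin{equation}
\mathcal L=\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac12m_\phi^2\phi^2-\frac14(1+g\phi)F_{\mu\nu}F^{\mu\nu}-A_\mu J^\mu .
\end{equation}
Where $\phi$ varies slowly on the scale of the EM fields, rescaling $A_\mu$ shows that its effect is to replace $\alpha$ by $\alpha/(1+g\phi)$. A system with Hamiltonian $H$ therefore couples to the scalar through
\begin{equation}
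H_{\rm int}=-g\phi\;\alpha\frac{\partial H}{\partial\alpha}.
\label{Hint}
\end{equation}

For matter of mass density $\rho$, the average of Eq.~\eqref{Hint} gives
\begin{equation}
(-\nabla^2+m_\phi^2)\phi=g\,q_e\,\rho,\qquad q_e\equiv\frac{\partial\ln M_{\rm atom}}{\partial\ln\alpha}.
\label{static}
\end{equation}
We use the estimate of Damour and Donoghue~\cite{DD},
\begin{equation}
q_e\simeq\Big[-1.4+8.2\,\frac ZA+7.7\,\frac{Z(Z-1)}{A^{4/3}}\Big]\times10^{-4}.
\end{equation}
As in the laboratory limits on $g$, we assume here that no separate quark or gluon coupling cancels this charge. Carbon has $q_e=1.11\times10^{-3}$ and oxygen has $1.34\times10^{-3}$, so we adopt $1.2\times10^{-3}$ for a C/O core.

Outside a star of mass $M$, and for $m_\phi r\ll1$, the field is $\phi=Q_\phi/r$ with
\begin{equation}
Q_\phi=\frac{g\,q_eM}{4\pi}\simeq g\times10^{53}~\mathrm{GeV}\,\Big(\frac{M}{M_\odot}\Big).
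\end{equation}
An exterior magnetic dipole gives $|Q_\phi|=gB_0^2R^3/12$~\cite{PD}. Even for $B_0=5\times10^{16}$~G and $R=10$~km, this is only $g\times10^{52}$~GeV. An ordinary WD thus carries ten times the charge of an extreme magnetar field.

The scalar adds a Yukawa attraction between mass elements, whose strength relative to gravity is
\begin{equation}
\beta=\frac{g^2q_e^2}{4\pi G}=\Big(\frac{g}{2.4\times10^{-16}~\mathrm{GeV}^{-1}}\Big)^2 .
\label{beta}
\end{equation}
At fixed mass, the stellar radius changes by (see Appendix~\ref{app:R})
\begin{equation}
\frac{\delta R}{R}\simeq-\frac{1+3s}{2}\,\beta\,w(m_\phi R),
\label{dR}
\end{equation}
where $s=-d\ln R/d\ln M$ is the slope of the standard mass-radius relation and
\begin{equation}
w(z)=\frac{15}{2z^5}\Big[z^3-2z^2+3-(1+z)(3+3z+z^2)e^{-2z}\Big].
\label{w}
\end{equation}
Here $w(0)=1$, and $w\to15/(2z^2)$ at large $z$. For $m_\phi R\ll1$, Eq.~\eqref{dR} follows from an exact scaling law. Its dependence on $m_\phi$ is a variational estimate.

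\section{Scalar radiation from the ions of a compact star}\label{sec:rad}

The electrons in a WD core form an almost rigid background of density $n_e$. Consider $N$ point ions, with charges $Z_i$ and masses $M_i$, moving in this background at temperature $T$. Their Hamiltonian and plasma frequency are
\begin{equation}
H=\sum_i\frac{\mathbf p_i^2}{2M_i}+U,\qquad
\omega_p^2=\frac1N\sum_i\frac{4\pi\alpha Z_in_e}{M_i},
\end{equation}
where $U$ is the Coulomb energy. For $Z/A=1/2$ one has $\omega_p=0.337\,\rho_6^{1/2}$~keV, with $\rho_6$ the density in units of $10^6~\mathrm{g\,cm^{-3}}$. Since $U\propto\alpha$, Eq.~\eqref{Hint} becomes
\begin{equation}
H_{\rm int}=-g\phi\,U .
\end{equation}
The total energy is conserved, but $U$ alone is not. The scalar charge of the plasma therefore fluctuates, and it radiates as a monopole.

The emitted wavelength is hundreds of ion spacings or more, and the ions are nonrelativistic, so we may neglect the scalar momentum in the matrix element. The golden rule for transitions between eigenstates $a\to b$, with thermal weights $p_a$, gives the power
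\begin{align}
P&=g^2\int\frac{d^3k}{(2\pi)^3\,2\omega}\,\omega\sum_{a,b}p_a|U_{ba}|^2\,2\pi\delta(\omega_{ab}-\omega)\nonumber\\
&=\frac{g^2}{2\pi}\sum_{\omega_{ab}>m_\phi}p_a|U_{ba}|^2\,\omega_{ab}^2\sqrt{1-m_\phi^2/\omega_{ab}^2}\,,
\label{golden}
\end{align}
where $\omega_{ab}=E_a-E_b$.

The rest-mass charges $gq_eM_i$ of the nuclei cannot cancel this emission, because their sum is constant. Their dipole term has the opposite parity and only adds power. Their next term is proportional to $q_e$ times the stress tensor, and corrects the amplitude at relative order $10^{-3}$. We omit both terms.

\subsection{Classical plasma}

Take $m_\phi\ll\omega_p\ll T$. Upward and downward transitions then contribute equally to $\langle\dot U^2\rangle=\sum_{a,b}p_a\omega_{ab}^2|U_{ba}|^2$, and Eq.~\eqref{golden} reduces to $P=g^2\langle\dot U^2\rangle/4\pi$.

We have $\dot U=\sum_i\mathbf v_i\cdot\nabla_iU$, where the velocities are Maxwellian and independent of the positions. Hence
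\begin{equation}
\langle\dot U^2\rangle=\sum_i\frac{T}{M_i}\langle|\nabla_iU|^2\rangle=\sum_i\frac{T^2}{M_i}\langle\nabla_i^2U\rangle .
\label{parts}
\end{equation}
The second step is an integration by parts against $e^{-U/T}$ in a periodic box, known in liquid theory as Yvon's identity~\cite{HM}. Coincident ions do not contribute, since $e^{-U/T}$ vanishes there faster than any power of their separation. For every other configuration, Poisson's equation gives $\nabla_i^2U=4\pi\alpha Z_in_e$. We obtain
\begin{equation}
\boxed{\;P_{\rm cl}=\frac{g^2}{4\pi}\,N\,\omega_p^2\,T^2\;}
\label{classical}
\end{equation}
No expansion in the Coulomb interaction and no structure factor has been used. Equation~\eqref{classical} holds for a gas, a liquid or a solid of any composition.

\subsection{Quantum crystal}

In massive WDs $T$ is comparable to $\omega_p$, and quantum effects reduce the rate. For a harmonic crystal with real normal modes $\nu$,
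\begin{equation}
U=U_0+\sum_\nu\frac{\omega_\nu}{4}(a_\nu+a_\nu^\dagger)^2 .
\end{equation}
Only the terms $a_\nu^2$ lower the energy, so two phonons annihilate into a scalar of energy $2\omega_\nu$. Thermal averaging gives $\langle a_\nu^{\dagger2}a_\nu^2\rangle=2/(e^{\omega_\nu/T}-1)^2$, and Eq.~\eqref{golden} becomes
\begin{equation}
P=\frac{g^2}{4\pi}\sum_{2\omega_\nu>m_\phi}\frac{\omega_\nu^4}{(e^{\omega_\nu/T}-1)^2}\sqrt{1-\frac{m_\phi^2}{4\omega_\nu^2}}\, .
\label{crystal}
\end{equation}

The $\omega_\nu^2$ are the eigenvalues of the mass-weighted Hessian $D$ of $U$. Poisson's equation gives the Kohn sum rule $\mathrm{Tr}\,D=N\omega_p^2$, so Eq.~\eqref{crystal} reproduces Eq.~\eqref{classical} at high temperature. To bound it at all temperatures, define
\begin{equation}
b(x)=\frac{x}{e^x-1},\qquad \eta=\frac{\omega_p}{T},\qquad \zeta^2=\frac{\langle\mathrm{Tr}\,D^2\rangle}{N\omega_p^4}.
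\label{zeta}
\end{equation}
For negligible $m_\phi$, the ratio $P/P_{\rm cl}$ is the average of $b^2(\omega_\nu/T)$ with the normalized weights $\omega_\nu^2/N\omega_p^2$. With these weights the root mean square of $\omega_\nu$ is $\zeta\omega_p$, and its mean is no larger. Since $b^2$ is convex and decreasing, Jensen's inequality gives
\begin{equation}
P_{\rm cl}\,b^2(\zeta\eta)\le P\le P_{\rm cl}.
\label{jensen}
\end{equation}
The body-centred cubic (bcc) lattice has $\zeta=0.78$ (see Appendix~\ref{app:sum}).

\subsection{Luminosity of a white dwarf}

Appendix~\ref{app:sum} shows that the classical power spectrum has root mean square energy exactly $2\zeta\omega_p$ in the liquid as well. We therefore use the lower expression in Eq.~\eqref{jensen} for the strongly coupled liquid. There it is an approximation with the correct classical limit, rather than a proved inequality. Near freezing the local order resembles that of the lattice. To allow for disorder we also give results for $\zeta=1$, which raises $\langle\mathrm{Tr}\,D^2\rangle$ by $64\%$ over its lattice value.

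Polarization of the electrons lowers the classical rate by at most about $20\%$ (see Appendix~\ref{app:screen}), and we include a factor $0.8$ for it. An isothermal core containing $N$ ions then radiates
\begin{equation}
L_\phi\simeq0.8\,\frac{g^2NT^4}{4\pi}\,\bar h,\qquad h=\eta^2b^2(\zeta\eta),
\label{Lphi}
\end{equation}
where the bar denotes a mass average. The function $h$ has a broad maximum at $\zeta\eta\simeq1.6$, so $\bar h$ depends only weakly on the density profile. The mean free path of the scalar is of order $10/(g^2n_{\rm ion})\sim10^{18}$~cm at the couplings of interest, so it escapes freely.

\section{Constraints from observations}\label{sec:obs}

We now apply these results to three systems. Table~\ref{tab:all} compares the outcome with earlier stellar limits. None of the entries requires the scalar to be the DM.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
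Observable & Limit on $g$ $[\mathrm{GeV}^{-1}]$ & $m_\phi$ [eV]\\
\hline
Crab spin-down \cite{PD} & $1.7\times10^{-10}$ & $\lesssim1.2\times10^{-13}$\\
GRB 080905A spin-down \cite{PD} & $9.5\times10^{-15}$ & $\lesssim8.4\times10^{-13}$\\
Globular clusters \cite{Dolan} & $4.7\times10^{-11}$ & $\lesssim10^{3}$\\
\hline
Radius of Sirius B & $4\times10^{-17}$ & $\lesssim10^{-14}$\\
 & $3.3\times10^{-16}$ & $8.4\times10^{-13}$\\
Ion emission in a $1.29\,M_\odot$ WD & $(2.4\text{--}3.1)\times10^{-11}$ & $\lesssim10^{3}$\\
Red giant cores, if $y_e(100~\mathrm{GeV})=0$ & $2.1\times10^{-12}$ & $\lesssim10^{3}$\\
\hline
\end{tabular}
\caption{\label{tab:all}Earlier stellar limits (top) and those obtained here (bottom). The electron coupling $y_e$ is defined in Section~\ref{sec:RG}.}
\end{table}

\subsection{Radius of Sirius B}

Sirius~B has a dynamical mass of $1.018\pm0.011\,M_\odot$ and a radius of $(8.10\pm0.05)\times10^{-3}R_\odot$. These agree with the theoretical relation for a C/O core~\cite{Bond}. Nauenberg's form of that relation~\cite{Nauenberg} gives $s=(1+u)/[3(1-u)]\simeq1.5$, where $u=(M/1.44M_\odot)^{4/3}$. Equation~\eqref{dR} then reads $\delta R/R\simeq-2.7\beta w$.

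The mass and radius errors together correspond to $3.4\%$ in $R$ at $2\sigma$. We add an allowance of $2.5\%$ for the envelope and the core composition, and require $|\delta R/R|<6\%$. This gives $\beta w<0.022$, or
\begin{equation}
g\lesssim\frac{3.6\times10^{-17}~\mathrm{GeV}^{-1}}{\sqrt{w(m_\phi R)}},\qquad R^{-1}=3.5\times10^{-14}~\mathrm{eV}.
\label{sirius}
\end{equation}
At this limit $|g\phi|$ is at most a few percent inside the star, so the linear treatment is consistent.

For $m_\phi\lesssim10^{-19}$~eV the force also acts across the binary orbit. Sirius~A consists mostly of hydrogen and helium, with $q_e\simeq6.5\times10^{-4}$, so the dynamical mass exceeds the true mass by a fraction of at most $0.55\beta$. The coefficient $2.7$ is then reduced to $2.7-0.55s\simeq1.9$, and the limit becomes $4.3\times10^{-17}~\mathrm{GeV}^{-1}$.

At low masses these limits are 220 to 260 times stronger than the GRB bound of~\cite{PD}. At the upper end of its range, $m_\phi R=24$ and $w=0.012$, and the gain is a factor of about 30. There is no kinematic cutoff. For larger masses Eq.~\eqref{sirius} continues as $g\lesssim4\times10^{-4}\,(m_\phi/\mathrm{eV})~\mathrm{GeV}^{-1}$.

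\subsection{Cooling of ultramassive white dwarfs}

The classical power per ion grows linearly with density, which favours the heaviest WDs. We use the $1.29\,M_\odot$ O/Ne model of~\cite{Camisassa} at the moment when its centre begins to freeze. This happens at $T_{\rm eff}\simeq3.8\times10^4$~K. The same star has $\rho_c=6.7\times10^8~\mathrm{g\,cm^{-3}}$ and $R=2690$~km once it is cold~\cite{Althaus}. For the warmer stage we adopt $\rho_c=6\times10^8~\mathrm{g\,cm^{-3}}$ and $R=2800$~km. With a mean mass number of 18, these values give
\begin{equation}
L_\gamma\simeq1.2\times10^{32}~\mathrm{erg\,s^{-1}},\qquad N=8.6\times10^{55},\qquad \omega_p(0)=8.27~\mathrm{keV}.
\end{equation}

The freezing condition fixes the core temperature. For pure oxygen it is~\cite{Camisassa}
\begin{equation}
T=\frac{8^{5/3}\alpha}{178.6}\Big(\frac{4\pi n_e}{3}\Big)^{1/3}=2.35~\mathrm{keV}.
\end{equation}
Neon raises the freezing point, so this choice underestimates $L_\phi$. We describe the density profile by an $n=3$ polytrope~\cite{ST}, for which $\eta=3.52\,\theta^{3/2}(\xi)$ in terms of the Lane-Emden function. Table~\ref{tab:h} gives the mass average of $h$.

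\begin{table}[h]
\centering
\begin{tabular}{|l|cccccccc|c|}
\hline
$\xi$ & 0 & 1 & 1.5 & 2 & 2.5 & 3 & 4 & 6.90 & \\
Enclosed mass fraction & 0 & 0.125 & 0.312 & 0.518 & 0.694 & 0.821 & 0.953 & 1 & \\
$\eta$ & 3.52 & 2.78 & 2.15 & 1.57 & 1.10 & 0.76 & 0.34 & 0 & $\bar h$\\
\hline
$h$ for $\zeta=0.78$ & 0.44 & 0.61 & 0.69 & 0.64 & 0.48 & 0.31 & 0.09 & 0 & 0.50\\
$h$ for $\zeta=1$ & 0.14 & 0.26 & 0.37 & 0.42 & 0.36 & 0.26 & 0.08 & 0 & 0.30\\
\hline
\end{tabular}
\caption{\label{tab:h}The emission function across the star. The last column uses the trapezoidal rule in the enclosed mass.}
\end{table}

Using $1~\mathrm{keV}^2=2.43\times10^9~\mathrm{erg\,s^{-1}}$ in Eq.~\eqref{Lphi}, we find
\begin{equation}
L_\phi\simeq2.0\times10^{31}~\mathrm{erg\,s^{-1}}\,\Big(\frac{g}{10^{-11}~\mathrm{GeV}^{-1}}\Big)^2\Big(\frac{\bar h}{0.50}\Big).
\end{equation}
The envelope sets $L_\gamma$ at a given core temperature. Scalar emission therefore shortens this stage of cooling by a factor $1+L_\phi/L_\gamma$. We impose the usual criterion $L_\phi\lesssim L_\gamma$~\cite{Raffelt}, which is the analogue of the spin-down condition in~\cite{PD}. It yields
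\begin{equation}
\boxed{\;g\lesssim2.4\times10^{-11}~\mathrm{GeV}^{-1}\ \ (\zeta=0.78),\qquad g\lesssim3.1\times10^{-11}~\mathrm{GeV}^{-1}\ \ (\zeta=1)\;}
\label{cool}
\end{equation}
The emitted energies are several keV, so this holds for $m_\phi\lesssim1$~keV. At the globular cluster limit, the star would lose two to four times more energy in scalars than in light.

Observations give no indication of such fast cooling. Counts of $0.95$--$1.25\,M_\odot$ WDs are reproduced by standard cooling together with the star formation history and mergers~\cite{Fleury}, and the known anomaly among massive WDs is a delay~\cite{Cheng}. A $1.32\,M_\odot$ WD that probably escaped from the Hyades has a standard cooling age of about $0.56$~Gyr, while the cluster age is $0.675\pm0.072$~Gyr~\cite{Miller}. If it descends from a single short-lived cluster star, it cannot have cooled much faster than predicted.

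We do not assign a confidence level to Eq.~\eqref{cool}. The limit scales roughly as $(T_{\rm eff}/T)^2$, so a $10\%$ error in either temperature changes it by $20\%$.

\subsection{Cooling of red giant cores through the induced electron coupling}\label{sec:RG}

Equation~\eqref{cool} does not rely on a Yukawa coupling $y_e\phi\bar ee$. Such a coupling is nevertheless generated by the electron self-energy. At leading logarithmic order, the physical mass is related to the running mass at a scale $\Lambda$ by $m_e=m_e(\Lambda)[1+(3\alpha/2\pi)\ln(\Lambda/m_e)]$. Applying Eq.~\eqref{Hint} gives
\begin{equation}
y_e=y_e(\Lambda)+\frac{3\alpha}{2\pi}\,g\,m_e\ln\frac{\Lambda}{m_e}.
\label{ye}
\end{equation}
For $\Lambda=100$~GeV the second term is $g\times2.2\times10^{-5}$~GeV.

Debru et al.~\cite{Debru} included resonant plasmon conversion in red giant models and compared them with 27 globular clusters. For sub-keV scalars they exclude $y_e^2/4\pi>1.6\times10^{-34}$ at $95\%$ confidence, which means $|y_e|<4.5\times10^{-17}$. If the electron coupling vanishes at $100$~GeV, Eq.~\eqref{ye} turns this into
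\begin{equation}
g\lesssim2.1\times10^{-12}~\mathrm{GeV}^{-1}.
\label{RG}
\end{equation}
The scalar charge of the helium nuclei changes the conversion amplitude by a fraction of order $gq_em_e/y_e\sim1\%$, and is negligible. Taking $\Lambda=1$~GeV would give $3.3\times10^{-12}~\mathrm{GeV}^{-1}$.

Equation~\eqref{RG} is a recast of~\cite{Debru} and depends on $y_e(\Lambda)$. It lies a factor of 20 below the globular cluster limit on $g$. If the two terms in Eq.~\eqref{ye} cancel to better than about $10\%$, the direct limit in Eq.~\eqref{cool} takes over.

\section{Conclusions and discussions}\label{sec:end}

The Coulomb fields inside a compact star constrain the scalar-photon coupling more strongly, and over a much wider range of masses, than the spin-down caused by its exterior field. We have identified monopole emission by the ions as a cooling channel. Its rate is given exactly by Eq.~\eqref{classical} for classical ions in a rigid background, and by Eq.~\eqref{crystal} for a harmonic crystal.

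This emission extends the reach of compact stars from $m_\phi\sim10^{-12}$~eV in~\cite{PD} to $1$~keV. The resulting limit is 1.5 to 2 times below the globular cluster value, whatever the electron coupling. Without a cancellation in that coupling, the gain is a factor of about 20. In the mass range of~\cite{PD}, the radius of Sirius~B improves the strongest spin-down bound by factors of about 30 to 260, using a star whose mass and radius are measured.

These limits do not lead at every mass. Laboratory force searches~\cite{lab} are stronger by several orders of magnitude for ultralight scalars. Equation~\eqref{cool} corresponds to a coupling of about $10^{-13}$ per nucleon in a heavy test mass, which such searches cease to reach at $m_\phi\sim1$~eV~\cite{Bottaro,Fiorillo}. Above roughly $0.1$~keV, decays of a relic population can be more restrictive, as is known for axions~\cite{Langhoff}. Between these masses, Eqs.~\eqref{cool} and~\eqref{RG} are the strongest limits on $g_{\phi\gamma\gamma}$ that we know of.

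The margin of Eq.~\eqref{cool} over the globular cluster limit is modest. It rests on an energy-loss criterion and on an approximate quantum factor for the liquid. Including Eq.~\eqref{Lphi} in evolutionary models and fitting them to the massive WD population would replace the criterion by a statistical limit. A $20\%$ determination of the cooling rate near crystallization would reach $g\simeq10^{-11}~\mathrm{GeV}^{-1}$.

\appendix

\section{Scalar-induced change of the stellar radius}\label{app:R}

For $m_\phi R\ll1$ and uniform $q_e$, the scalar replaces $G$ by $G(1+\beta)$. The equation of state does not contain $G$, so the hydrostatic equations imply $R=G^{-1/2}f(G^{3/2}M)$ for some function $f$. Differentiating at fixed $M$ gives $\delta R/R=-\beta(1+3s)/2$.

For finite $m_\phi$ we use the energy method~\cite{ST}, with trial profiles $\lambda^3\rho(\lambda\mathbf x)$. Define
\begin{equation}
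W(m)=\frac G2\int d^3x\,d^3x'\,\rho(\mathbf x)\rho(\mathbf x')\frac{e^{-m|\mathbf x-\mathbf x'|}}{|\mathbf x-\mathbf x'|}.
\end{equation}
The energy is $E_0(\lambda)-\beta\lambda W(m_\phi/\lambda)$, where the standard energy $E_0$ is minimal at $\lambda=1$. To first order the minimum moves by
\begin{equation}
\delta\lambda=-\frac{\delta R}{R}=\frac{\beta W(0)}{E_0''(1)}\,w,\qquad
w=\frac{W(m_\phi)-m_\phi W'(m_\phi)}{W(0)}.
\end{equation}
The factor multiplying $w$ is independent of $m_\phi$, and we fix it by the exact massless result.

We evaluate $w$ for a uniform sphere. With $z=mR$,
\begin{equation}
W=\frac{GM^2}{2R}\Big\{\frac{3}{z^2}-\frac{9}{2z^5}\big[z^2-1+(1+z)^2e^{-2z}\big]\Big\},\qquad W(0)=\frac{3GM^2}{5R},
\end{equation}
which gives Eq.~\eqref{w}. A real WD is centrally concentrated and has shorter typical separations, so we expect this choice to understate $w$.

\section{Width of the emitted spectrum}\label{app:sum}

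Use mass-weighted coordinates $x_a$, so that $D_{ab}=\partial_a\partial_bU$ and $\langle\dot x_a\dot x_b\rangle=T\delta_{ab}$. The classical equations of motion give $\ddot U=X-Y$, where
\begin{equation}
X=\dot x_aD_{ab}\dot x_b-T\,\mathrm{Tr}\,D,\qquad Y=\partial_aU\,\partial_aU-T\,\mathrm{Tr}\,D .
\end{equation}
The Gaussian velocity average gives $\langle XY\rangle=0$ and $\langle X^2\rangle=2T^2\langle\mathrm{Tr}\,D^2\rangle$.

For a function $f$ of the positions, integration by parts gives $\langle fY\rangle=T\langle\partial_af\,\partial_aU\rangle$. Since $\mathrm{Tr}\,D$ is constant, we have $\partial_aY=2D_{ab}\partial_bU$ and $\partial_aD_{ab}=0$. Setting $f=Y$ and integrating by parts once more,
\begin{equation}
\langle Y^2\rangle=2T\langle\partial_aU\,D_{ab}\,\partial_bU\rangle=2T^2\langle\mathrm{Tr}\,D^2\rangle .
\end{equation}
The mean square energy of the power spectrum is therefore
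\begin{equation}
\frac{\langle\ddot U^2\rangle}{\langle\dot U^2\rangle}=\frac{4T^2\langle\mathrm{Tr}\,D^2\rangle}{NT^2\omega_p^2}=(2\zeta\omega_p)^2
\end{equation}
in any phase.

For a one-component bcc lattice, let $a=(3/4\pi n_{\rm ion})^{1/3}$. The diagonal $3\times3$ blocks of $D$ are $\omega_p^2/3$ times the identity. The block joining two ions at distance $r$ has eigenvalues $(\omega_p^2/3)(a/r)^3\,(1,1,-2)$. The nearest-neighbour distance $d$ obeys $d^6=3\pi^2a^6$, and the standard lattice sum is $\sum_j(d/r_j)^6=12.25$. Thus
\begin{equation}
\zeta^2=\frac13+\frac23\sum_{j\ne0}\Big(\frac a{r_j}\Big)^6=\frac13+\frac23\cdot\frac{12.25}{3\pi^2}=0.609 .
\end{equation}

\section{Effect of electron screening}\label{app:screen}

For one ion species of mass $M_{\rm ion}$, Thomas-Fermi screening gives the pair potential $V=Z^2\alpha e^{-\kappa r}/r$, with $\kappa^2=4\alpha p_FE_F/\pi$. The scalar now couples to $O=\alpha\,\partial U/\partial\alpha$, and the classical power is $g^2\langle\dot O^2\rangle/4\pi$. The Cauchy-Schwarz inequality and integration by parts give
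\begin{equation}
\langle\dot O^2\rangle=\frac{NT}{M_{\rm ion}}\langle|\nabla_1O|^2\rangle
\ge\frac{NT}{M_{\rm ion}}\frac{\langle\nabla_1O\cdot\nabla_1U\rangle^2}{\langle|\nabla_1U|^2\rangle}
=\frac{NT^2}{M_{\rm ion}}\frac{\langle\nabla_1^2O\rangle^2}{\langle\nabla_1^2U\rangle}.
\end{equation}
Each pair contributes $\kappa^2V$ to $\nabla_1^2U$ and $\kappa^2V(2-\kappa r/2)$ to $\nabla_1^2O$.

Write the pair distribution function as $1+c(r)$. To leading order in $y=\kappa a$, charge neutrality gives $\int r^2c\,dr=-a^3/3$. The strong-coupling energy per ion, $-0.9Z^2\alpha/a$, gives $\int rc\,dr\simeq-0.6a^2$. Expanding in $y$,
\begin{equation}
\frac{\langle\nabla_1^2U\rangle}{M_{\rm ion}\omega_p^2}\simeq1-0.6y^2+\frac13y^3,\qquad
\frac{\langle\nabla_1^2O\rangle}{M_{\rm ion}\omega_p^2}\simeq1-1.2y^2+\frac56y^3 .
\end{equation}
For relativistic electrons and $Z\simeq9$ one has $y\simeq0.39$. The screened rate is then at least about $0.81$ times Eq.~\eqref{classical}.

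\end{document}
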